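# A SHORT DERIVATION OF CONVERGENCE RATES FOR FUNCTIONAL LINEAR REGRESSION

Claude

*Autonomous unpublished manuscript*

Hall and Horowitz proved that principal components estimate the slope of a functional linear model at the minimax rate. Their proof expands every empirical eigenfunction around its population counterpart. We give an elementary proof in which no empirical eigenfunction is approximated. It rests on one inequality, which bounds the part of a population eigenfunction that the estimator discards. The argument covers a wider range of smoothness exponents than the original theorem and needs no pointwise upper bound on the eigenvalues. We also show that a uniform moment bound, left implicit in the original statement, cannot be omitted.

**1. Introduction.** Suppose that scalar responses $Y_i$ depend on random curves $X_i$, defined on a compact interval $\mathcal I$, through

$$
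Y_i=a+\int_{\mathcal I}bX_i+\varepsilon_i,\qquad 1\le i\le n. \tag{1.1}
$$

The usual estimator $\hat b$ of the slope regresses the responses on the first $m$ empirical principal components of the curves. Hall and Horowitz [7] showed that its integrated squared error is of the optimal order $n^{-(2\beta-1)/(\alpha+2\beta)}$. Here $\alpha$ governs the spacing of the covariance eigenvalues and $\beta$ governs the decay of the coefficients of $b$. Our purpose is to give a short, self-contained proof of that result, their Theorem 1.

The proof in [7] compares empirical and population eigenfunctions one pair at a time. It requires a perturbation expansion, control of several remainders, and estimates of sums of inverse eigenvalue gaps. Imaizumi and Kato [8] carried this method over to functional responses. Dou, Pollard and Zhou [5] treated exponential families by a perturbation analysis of the spectral projections. Recently, Yan and Yao [13] obtained optimal rates for discretely observed curves from a sharp theory for eigenfunctions and principal subspaces.

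Other work avoids individual eigenfunctions in related problems. The theory of spectral regularisation [2, 3, 6] covers estimators defined by an eigenvalue threshold, with smoothness measured by a source condition. Kim et al. [10] bound the prediction risk of such estimators when the scores are independent and sub-Gaussian.

Closest to our approach is Wahl [12], who splits the error into bias and variance conditionally on the curves and divides the bias at an intermediate index. We use both devices. Wahl's main concern is prediction. His bound in $L_2$ norm contains the operator distance between empirical and population projections, and obtaining the optimal rate from it calls for a refined estimate of that distance, such as the relative perturbation bounds of [9].

We shall not need that distance. The bias depends only on how much of each population eigenfunction falls in the discarded empirical eigenspace. The one-vector case of the Davis–Kahan $\sin\theta$ argument [4] bounds this amount in two lines; gap-weighted quantities of the same kind are central in [11, 12]. When the bound is applied to each eigenfunction and weighted by the corresponding coefficient of $b$, the crudest estimate of the covariance error already gives the optimal rate. This observation is the simplification offered here.

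The lower bound is the standard hypercube argument of Assouad [1], which is also the method of [7]. We include it in full.

**2. Methodology.** The pairs $(X_i,Y_i)$ are independent copies of $(X,Y)$. The errors are independent of the curves and have mean zero and variance $\sigma^2$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L_2(\mathcal I)$, and put $(f\otimes f)(u,v)=f(u)f(v)$. A kernel $L$ is identified with its integral operator, and $\|L\|_{\rm HS}^2=\iint L^2$.

Let $W=X-EX$ and $K=E(W\otimes W)$, and let $\bar X$ and $\bar Y$ be the sample means. Define

$$
\widehat K=\frac1n\sum_{i=1}^n(X_i-\bar X)\otimes(X_i-\bar X),\qquad
\hat g=\frac1n\sum_{i=1}^n(Y_i-\bar Y)(X_i-\bar X).
$$

Denote the eigenvalues of $K$ and $\widehat K$, in nonincreasing order, by $\kappa_j$ and $\hat\kappa_j$. Let $\{\phi_j\}$ and $\{\hat\phi_j\}$ be corresponding orthonormal bases of eigenfunctions, the second chosen measurably from the curves alone. The estimator is

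$$
\hat b=\sum_{j=1}^m\hat\kappa_j^{-1}\langle\hat g,\hat\phi_j\rangle\,\hat\phi_j, \tag{2.1}
$$

with terms for which $\hat\kappa_j=0$ omitted.

Put $\Delta=\|\widehat K-K\|_{\rm HS}$. We shall use two textbook facts:

$$
\sup_{j\ge1}|\hat\kappa_j-\kappa_j|\le\Delta,\qquad
\sum_{j=1}^\infty\|(\widehat K-K)\phi_j\|^2=\Delta^2. \tag{2.2}
$$

The second is Parseval's identity. The first is Weyl's inequality. It follows from the max–min formula for eigenvalues, since the quadratic forms of $K$ and $\widehat K$ differ by at most $\Delta$ on the unit sphere.

**3. Theoretical properties.** Let $\xi_j=\langle W,\phi_j\rangle$ and $b_j=\langle b,\phi_j\rangle$, and fix $C>1$ and $\alpha>1$. The conditions of [7] are that, for all $j\ge1$,

$$
\int_{\mathcal I}E(X^4)<\infty,\qquad E(\xi_j^4)\le C\kappa_j^2,\qquad\sigma^2\le C, \tag{3.1}
$$

$$
\kappa_j-\kappa_{j+1}\ge C^{-1}j^{-\alpha-1}, \tag{3.2}
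$$

$$
|b_j|\le Cj^{-\beta}, \tag{3.3}
$$

and that

$$
m\asymp n^{1/(\alpha+2\beta)}. \tag{3.4}
$$

In [7] it is further required that $\beta>\frac12\alpha+1$. We shall need only $\beta>\frac12\alpha$.

Let $\mathcal F$ be the class of distributions of $(X,Y)$ satisfying (3.1)–(3.3), and let $\mathcal F_M$ be the subclass on which $\sum_j\kappa_j\le M$. Every member of $\mathcal F$ belongs to some $\mathcal F_M$. Condition (3.2) forces $\kappa_j\ge\lambda_j$, where

$$
\lambda_j=C^{-1}\sum_{k\ge j}k^{-\alpha-1},
$$

so $\mathcal F_M$ is empty unless $M\ge M_0=\sum_j\lambda_j=C^{-1}\sum_kk^{-\alpha}$. Finally, put $r_n=n^{-(2\beta-1)/(\alpha+2\beta)}$.

**THEOREM 1.** *Let $C>1$, $\alpha>1$, $\beta>\frac12\alpha$ and $M\ge M_0$, and let $m$ satisfy* (3.4). *Then*

$$
\lim_{D\to\infty}\limsup_{n\to\infty}\sup_{F\in\mathcal F_M}P_F\bigl(\|\hat b-b\|^2>Dr_n\bigr)=0. \tag{3.5}
$$

*Moreover, with the infimum taken over all estimators $\bar b$,*

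$$
\liminf_{n\to\infty}\,r_n^{-1}\inf_{\bar b}\sup_{F\in\mathcal F_M}E_F\|\bar b-b\|^2>0. \tag{3.6}
$$

In particular, $\|\hat b-b\|^2=O_p(r_n)$ for every $F\in\mathcal F$, and (3.6) holds with $\mathcal F$ in place of $\mathcal F_M$.

The constant $M$ calls for an explanation. In [7] the supremum in (3.5) is written over $\mathcal F$, but the proof takes $E(\Delta^2)=O(n^{-1})$ to hold uniformly; see (5.9) there. The first part of (3.1) is therefore being read as a uniform bound. Such a reading is necessary, for we show in Section 4.3 that

$$
\sup_{F\in\mathcal F}P_F\bigl(\|\hat b-b\|^2>\tfrac12\bigr)=1\qquad\text{for all }n\text{ and }m. \tag{3.7}
$$

A uniform bound on any one of $\int E(X^4)$, $\sup K$ or $\sup_jj^\alpha\kappa_j$ places the class inside some $\mathcal F_M$, so (3.5) covers each of these readings. Indeed, $M$ is used only to obtain $E(\Delta)=O(n^{-1/2})$. The proof thus applies to every subclass of $\mathcal F$ on which the estimate used in [7] holds uniformly.

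The upper bound uses (3.2) and the assumptions on the moments of $X$ only through the two inequalities in (4.1) below. These permit tied eigenvalues and do not involve the kurtosis of individual scores. There is no conflict with the counterexample in Section 3 of [7], whose strings of ties are so long that $\kappa_j=\kappa_{2j}$ infinitely often.

**4. Derivation of Theorem 1.**

4.1. *Proof of* (3.5). We write $\lesssim$ for inequality up to a constant that depends on neither $n$ nor $F\in\mathcal F_M$. Put $c=2^{-\alpha-1}C^{-1}$. The Cauchy–Schwarz inequality with (3.1), and summation of (3.2) from $j$ to $2j-1$, give respectively

$$
E\|W\|^4=\sum_{j,k}E(\xi_j^2\xi_k^2)\le CM^2,\qquad
\kappa_j-\kappa_{2j}\ge cj^{-\alpha}. \tag{4.1}
$$

Let $W_i=X_i-EX$, with sample mean $\bar W$. Then $\widehat K-K=n^{-1}\sum_i(W_i\otimes W_i-K)-\bar W\otimes\bar W$, where the summands are independent and centred. Since $\|f\otimes f\|_{\rm HS}=\|f\|^2$,

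$$
E(\Delta)\le\bigl(n^{-1}E\|W\|^4\bigr)^{1/2}+n^{-1}E\|W\|^2\lesssim n^{-1/2}. \tag{4.2}
$$

Define the event $\mathcal E=\{\Delta\le\frac12cm^{-\alpha}\}$, which depends only on the curves. By Markov's inequality and (3.4),

$$
P(\mathcal E^c)\lesssim m^\alpha n^{-1/2}\asymp m^{\alpha/2-\beta}\to0.
$$

On $\mathcal E$, Weyl's inequality and (4.1) yield

$$
\begin{aligned}
\hat\kappa_m&\ge\kappa_m-\kappa_{2m}-\Delta\ge\tfrac12cm^{-\alpha},\\
\kappa_j-\hat\kappa_{m+1}&\ge\kappa_j-\kappa_{2j}-\Delta\ge\tfrac12cj^{-\alpha}\qquad(j\le m/2).
\end{aligned}\tag{4.3}
$$

Let $Q$ be the projection onto the orthogonal complement of $\hat\phi_1,\ldots,\hat\phi_m$. By (1.1), $\hat g=\widehat Kb+n^{-1}\sum_i\varepsilon_i(X_i-\bar X)$. Hence, on $\mathcal E$,

$$
\hat b-b=V-Qb,\qquad
V=\sum_{j=1}^m\frac{\hat\phi_j}{n\hat\kappa_j}\sum_{i=1}^n\varepsilon_i\langle X_i-\bar X,\hat\phi_j\rangle. \tag{4.4}
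$$

Consider first the noise term $V$. Since $\sum_i\langle X_i-\bar X,\hat\phi_j\rangle^2=n\hat\kappa_j$, the first line of (4.3) shows that, on $\mathcal E$,

$$
E\bigl(\|V\|^2\mid X_1,\ldots,X_n\bigr)=\frac{\sigma^2}{n}\sum_{j=1}^m\frac1{\hat\kappa_j}\lesssim\frac{m^{\alpha+1}}n. \tag{4.5}
$$

Next consider the bias $Qb$. As $Q$ commutes with $\widehat K$,

$$
\kappa_jQ\phi_j=QK\phi_j=\widehat KQ\phi_j-Q(\widehat K-K)\phi_j.
$$

On the range of $Q$ the operator $\widehat K$ has norm $\hat\kappa_{m+1}$. Taking norms gives the key inequality

$$
(\kappa_j-\hat\kappa_{m+1})\,\|Q\phi_j\|\le\|(\widehat K-K)\phi_j\|. \tag{4.6}
$$

Split $b=\sum_jb_j\phi_j$ at $m/2$. Apply (4.6) and the second line of (4.3) to the leading terms, and use the fact that $Q$ is a contraction for the rest. On $\mathcal E$ we obtain

$$
\begin{aligned}
\|Qb\|&\le\frac2c\sum_{j\le m/2}|b_j|\,j^\alpha\,\|(\widehat K-K)\phi_j\|+\Bigl(\sum_{j>m/2}b_j^2\Bigr)^{1/2}\\
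&\lesssim\Delta\Bigl(\sum_{j\le m}j^{2\alpha-2\beta}\Bigr)^{1/2}+m^{1/2-\beta}\\
&\le\Delta\,m^{(\alpha+1)/2}+m^{1/2-\beta}.
\end{aligned}\tag{4.7}
$$

The second line follows from the Cauchy–Schwarz inequality, (2.2), (3.3) and $\beta>\frac12$. The third holds because $2\alpha-2\beta<\alpha$.

Together, (4.2), (4.4), (4.5) and (4.7) imply

$$
E\bigl(\|\hat b-b\|\,1_{\mathcal E}\bigr)\lesssim(m^{\alpha+1}/n)^{1/2}+m^{1/2-\beta}\asymp r_n^{1/2}.
$$

By Markov's inequality, $P(\|\hat b-b\|^2>Dr_n)\lesssim m^{\alpha/2-\beta}+D^{-1/2}$ for every $D>0$, uniformly over $\mathcal F_M$. This proves (3.5). $\square$

4.2. *Proof of* (3.6). Let $\{\phi_j\}$ be the cosine basis of $L_2(\mathcal I)$, and let $Z_1,Z_2,\ldots$ be independent symmetric random signs. Put $N=\lceil n^{1/(\alpha+2\beta)}\rceil$. Take $a=0$, standard normal errors, and

$$
X=\sum_{j\ge1}\lambda_j^{1/2}Z_j\phi_j,\qquad
b=\sum_{j=N+1}^{2N}\theta_jj^{-\beta}\phi_j,\qquad\theta_j\in\{-1,1\}. \tag{4.8}
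$$

Then $\kappa_j=\lambda_j$, $\xi_j^4=\kappa_j^2$, and (3.2) holds with equality. Also, $E\{X(u)^4\}\le3\{\sum_j\lambda_j\phi_j(u)^2\}^2$, which is bounded in $u$. All these distributions therefore lie in $\mathcal F_{M_0}\subseteq\mathcal F_M$.

Draw the $\theta_j$ as independent symmetric signs, independently of the curves and errors. Given an estimator $\bar b$, guess $\theta_j$ by the sign of $\langle\bar b,\phi_j\rangle$, counting zero as positive. Let $H$ be the number of wrong guesses. Each wrong guess contributes at least $j^{-2\beta}$ to the squared error, so

$$
\|\bar b-b\|^2\ge(2N)^{-2\beta}H. \tag{4.9}
$$

Fix $j\in(N,2N]$, and condition on the curves and on all $\theta_k$ with $k\ne j$. The response vector is then normal, with identity covariance and mean $\mu+\theta_jv$, where $\mu$ and $v$ are fixed vectors and each entry of $v$ is $\pm\lambda_j^{1/2}j^{-\beta}$. Since $\lambda_j\le2j^{-\alpha}$, we have $|v|^2\le2nj^{-\alpha-2\beta}\le2$.

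By the Neyman–Pearson lemma, every guess of $\theta_j$ is wrong with probability at least $\Phi(-|v|)\ge\Phi(-\sqrt2)$, where $\Phi$ is the standard normal distribution function. Thus $E(H)\ge\Phi(-\sqrt2)N$. The maximum risk is no smaller than the average risk, so (4.9) gives

$$
\sup_{F\in\mathcal F_M}E_F\|\bar b-b\|^2\ge\Phi(-\sqrt2)\,2^{-2\beta}N^{1-2\beta}\asymp r_n.
$$

This proves (3.6). $\square$

4.3. *Proof of* (3.7). This subsection is not needed for Theorem 1. Fix $n$ and $m$. Use the construction (4.8) with $b=\phi_1$ and with $\lambda_j$ replaced by $\kappa_j=\lambda_j+1_{\{j\le J\}}$. For each integer $J\ge1$ the resulting distribution belongs to $\mathcal F$.

Let $G$ be the Gram matrix of $X_1,\ldots,X_n$. Its diagonal entries equal $J+M_0$, and its other entries have mean zero and variance $\sum_j\kappa_j^2=O(J)$. Hence $G/J$ converges in probability to the identity matrix as $J\to\infty$.

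When $G$ is invertible, the projection of $\phi_1$ onto the span of the curves has squared norm $w^{\mathsf T}G^{-1}w$, where $w_i=\langle X_i,\phi_1\rangle$. Since $|w|^2=n(1+\lambda_1)$ does not depend on $J$, this squared norm tends to zero in probability. But $\hat b$ lies in the span of the curves, so $\|\hat b-\phi_1\|^2\ge1-o_p(1)$ as $J\to\infty$. This proves (3.7). $\square$
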